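\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Monotonicity and the optimal homogenization rate]
{Lasry--Lions Monotonicity and the Optimal Rate of Periodic Homogenization for Convex Hamilton--Jacobi Equations in Infinite Dimensions}
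\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic homogenization of convex Hamilton--Jacobi equations for infinitely many indistinguishable particles that interact at the scale of the period. The rate $O(\e)$ was known either without such interaction or for initial data that see only the mean configuration. We obtain it for all Lipschitz initial data when the Hamiltonian is monotone in the sense of Lasry and Lions. The effective equation is then infinite-dimensional. For $C^2$ pair potentials, monotonicity is the exact condition: every other potential produces a polynomially slower rate for a suitable one-particle Hamiltonian with internal variables. The $O(\e)$ estimate also covers singular interactions, including the Coulomb energy in three dimensions. The proof is a randomized curve surgery, in which each particle cuts its own trajectory in half, keeps one half at random, and runs it from a random starting time.
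\end{abstract}

\maketitle

\section{Introduction}

We first recall what is known about convergence rates. The periodic homogenization of Hamilton--Jacobi equations on $\R^d$ goes back to Lions, Papanicolaou, and Varadhan \cite{LPV} and to Evans \cite{Evans}. Capuzzo-Dolcetta and Ishii \cite{CDI} proved the rate $O(\e^{1/3})$ without convexity. For convex Hamiltonians, after progress in \cite{MTY,Cooperman}, Tran and Yu \cite{TY} reached the optimal rate $O(\e)$. Following Burago \cite{Burago}, they split a minimizing curve into two families of arcs with equal duration and equal displacement. The number of arcs grows with the dimension.

In Hilbert spaces, viscosity solutions were introduced by Crandall and Lions \cite{CL}. For a continuum of interacting particles on the torus, Gangbo and Tudorascu \cite{GT10} and Gomes and Nurbekyan \cite{GN} solved the cell problem with a constant momentum. Qualitative homogenization of the actions, with an effective Lagrangian on a space of random variables, was studied in \cite{GT12}.

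Two optimal rates have recently been obtained in infinite dimensions. Ding, Ekren, Han, and Zitridis \cite{DEHZ} proved the rate $O(\e)$ on the Wasserstein space for general data, when the Hamiltonian is the integral of a one-particle Hamiltonian. In that case \cite{TY} applies to each particle separately. They also allow interaction through the slow variable, with rate $O(\sqrt\e)$. Park \cite{Park2}, continuing \cite{Park1}, allowed arbitrary interaction through the fast variable and proved the rate $O(\e)$ for data depending only on the mean configuration. In that case only the mean displacement has to be halved. Both proofs thus rest on a finite-dimensional reduction, and neither reduction is available for interacting particles with general data.

This paper treats that case. We show that the rate $O(\e)$ holds for all Lipschitz data under the monotonicity condition of Lasry and Lions \cite{LL}, and that among pair potentials this condition cannot be weakened.

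\subsection{Setting and Motivation}
We use the framework of \cite{GN,Park2}. Let $I=[0,1]^d$ carry the Lebesgue measure, and set
\[
V:=L^2(I;\R^d),\qquad \Lambda:=L^2(I;\Z^d).
\]
Let $\mathcal G$ be the group of measure-preserving Borel isomorphisms of $I$. We regard elements of $V$ as random variables and write $\sim$ for equality in law. The oscillatory problem is
\[
\mathrm{(CP)_\e}\quad
\begin{cases}
u^\e_t+H\left(\dfrac x\e,Du^\e\right)=0&\text{in }V\times(0,\infty),\\[0.6em]
u^\e(x,0)=u_0(x)&\text{on }V.
\end{cases}
\]
For $x,y,p,q\in V$, $z\in\Lambda$, and $g\in\mathcal G$, we assume:
\begin{align*}
&\mathrm{(H1)}\quad H(x+z,p)=H(x,p),\\
&\mathrm{(H2)}\quad H(x\circ g,p\circ g)=H(x,p),\\
&\mathrm{(H3)}\quad
\begin{cases}
|H(x,p)-H(y,p)|\le L_x(1+\|p\|)\|x-y\|,\\
|H(x,p)-H(x,q)|\le L_R\|p-q\|\quad\text{if }\|p\|,\|q\|\le R,
\end{cases}\\
&\mathrm{(H4)}\quad \inf_{x}H(x,p)\to+\infty\quad\text{as }\|p\|\to\infty,\\
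&\mathrm{(H5)}\quad p\mapsto H(x,p)\text{ is convex}.
\end{align*}
For Lipschitz $u_0$, the problem is well posed and satisfies the comparison principle among uniformly continuous viscosity solutions \cite{CL}.

Let $[x]\in\cP(\T^d)$ be the law of $x\bmod\Z^d$, and let $[x,p]\in\cP_2(\T^d\times\R^d)$ be the law of $(x\bmod\Z^d,p)$. We recall from \cite[Chapter 5]{CD} that
\begin{equation}\label{eq:rearr}
(x,y)\sim(x',y')\quad\Longrightarrow\quad
\inf_{g\in\mathcal G}\bigl(\|x\circ g-x'\|+\|y\circ g-y'\|\bigr)=0 .
\end{equation}
Hence (H1)--(H3) imply that $H(x,p)=\mathcal H([x,p])$ for some function $\mathcal H$.

The model example is a system with pair interaction. We call $h:\T^d\times\R^d\to\R$ a \emph{one-particle Hamiltonian} if it is convex in $p$ and, for some $c,C>0$,
\[
c|p|^2-C\le h(x,p)\le C(1+|p|^2),\qquad |h(x,p)-h(y,p)|\le C(1+|p|)|x-y|.
\]
For a symmetric $W\in C^2(\T^d\times\T^d)$, put
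\begin{equation}\label{eq:pair}
H_{h,W}(x,p):=\E\,h(x,p)-F_W([x]),\qquad F_W(\rho):=\frac12\iint W\,d\rho\,d\rho .
\end{equation}
This Hamiltonian satisfies (H1)--(H5). We also allow the particles to have \emph{internal variables}. This means that the problem is posed on $\T^D$ with $D\ge d$, while $W$ sees only the first $d$ coordinates of each particle.

\subsection{Main results}
Our structural assumption is
\[
\mathrm{(H6)}\quad \mathcal H\bigl(\theta\mu+(1-\theta)\nu\bigr)\ge\theta\mathcal H(\mu)+(1-\theta)\mathcal H(\nu)
\qquad\text{for all }\mu,\nu\text{ and }0<\theta<1 .
\]
For particlewise Hamiltonians it holds with equality. For \eqref{eq:pair} it says that
\begin{equation}\label{eq:LL}
\iint W\,d(\rho-\sigma)\,d(\rho-\sigma)\ge0\qquad\text{for all }\rho,\sigma\in\cP(\T^d),
\end{equation}
which is the Lasry--Lions monotonicity condition.

\begin{thm}\label{thm:main}
Assume \emph{(H1)--(H6)}. There is a convex, coercive, rearrangement-invariant function $\overline H:V\to\R$, Lipschitz on bounded sets, with the following property. Let $u_0:V\to\R$ be Lipschitz, let $u^\e$ solve $\mathrm{(CP)_\e}$, and let $u$ be the viscosity solution of
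\[
u_t+\overline H(Du)=0\quad\text{in }V\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\]
Then, with $C$ depending only on $H$ and $\Lip(u_0)$,
\[
\|u^\e-u\|_{L^\infty(V\times[0,\infty))}\le C\e\qquad\text{for all }\e>0 .
\]
\end{thm}

No symmetry of $u_0$ is required. The rate is optimal, because the Hamiltonian in \cite[Example 1]{Park2} satisfies (H6) and has error at least $\e/6$.

The second result determines the pair potentials for which the rate always holds, and identifies $\overline H$ for them.

\begin{thm}\label{thm:iff}
Let $W\in C^2(\T^d\times\T^d)$ be symmetric.
\begin{enumerate}
\item[(i)] If \eqref{eq:LL} holds, then Theorem~\ref{thm:main} applies to $H_{h,W}$ for every $D\ge d$ and every one-particle Hamiltonian $h$ on $\T^D$. Moreover,
\begin{equation}\label{eq:formula}
\overline H(p)=\min_{\sigma\in\cP(\T^d)}\bigl\{\E\,\overline h_\sigma(p)+F_W(\sigma)\bigr\},
\end{equation}
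where $\overline h_\sigma:\R^D\to\R$ is the classical effective Hamiltonian of $h-W_\sigma$, and $W_\sigma:=\int W(\cdot,y)\,d\sigma(y)$.
\item[(ii)] If \eqref{eq:LL} fails, then there are a one-particle Hamiltonian $h$ on $\T^{d+9}$, a rearrangement-invariant Lipschitz $u_0$, and $c>0$ such that the solutions for $H_{h,W}$ satisfy
\[
\lim_{\e\to0}u^\e(0,1)=\frac16,\qquad u^\e(0,1)-\frac16\ge c\,\e^{12/13}\quad\text{for all small }\e>0 .
\]
\end{enumerate}
\end{thm}

Part (ii) does not assert that every non-monotone Hamiltonian homogenizes slowly. We have not optimized the exponent or the number of internal variables.

The proof of Theorem~\ref{thm:main} needs only lower semicontinuity of the Lagrangian, so it also applies to singular control problems. Let $\mathsf g_r$ be the centered Gaussian on $\T^d$ with covariance $r^2\,\mathrm{Id}$, and let $\mathbf d_1,\mathbf d_2$ denote the Wasserstein distances.

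\begin{thm}\label{thm:singular}
Let $\ell\in C(\T^d\times\R^d)$ satisfy $c|v|^2-C\le\ell(x,v)\le C(1+|v|^2)$ with $c>0$. Let $F:\cP(\T^d)\to[0,\infty]$ be convex and weakly lower semicontinuous, and suppose that, for some $0<\alpha<2$,
\begin{equation}\label{eq:sing}
F(\rho*\mathsf g_r)\le Cr^{-\alpha}\qquad\text{for all }\rho\in\cP(\T^d),\ 0<r\le1 .
\end{equation}
For $\Phi$ Lipschitz on $(\cP_2(\R^d),\mathbf d_2)$, define
\[
\mathcal U^\e(\rho,t):=\inf_{\substack{\gamma\in H^1([0,t];V)\\ \law\gamma(t)=\rho}}
\left\{\Phi(\law\gamma(0))+\int_0^t\Bigl(\E\,\ell\bigl(\tfrac\gamma\e,\dot\gamma\bigr)+F\bigl([\tfrac\gamma\e]\bigr)\Bigr)ds\right\}.
\]
There is a continuous convex $\overline L:V\to\R$, depending only on $\ell$ and $F$, such that
\[
\left|\,\mathcal U^\e(\rho,t)-\inf_{\substack{x,y\in V\\ \law x=\rho}}\Bigl\{\Phi(\law y)+t\overline L\Bigl(\frac{x-y}t\Bigr)\Bigr\}\right|\le C\e
\]
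for all $\rho\in\cP_2(\R^d)$ and $t,\e>0$. Here $C$ depends only on $\ell$, $F$, and $\Lip(\Phi)$.
\end{thm}

The entropy satisfies these assumptions, and so do the Riesz energies
\[
F(\rho)=\sum_{k\in\Z^d\setminus\{0\}}|k|^{\alpha-d}|\widehat\rho(k)|^2,\qquad 0<\alpha<2 .
\]
For $d=3$ and $\alpha=1$ this is the Coulomb energy. Together with $\ell=|v|^2/2$, it gives the action of the gravitational Vlasov--Poisson system; compare \cite{Loeper}.

Section~\ref{s2} reduces the problem to an action metric and describes the surgery, which is carried out in Section~\ref{s3}. Section~\ref{s4} constructs the effective Lagrangian. Section~\ref{s5} contains the proofs of Theorems~\ref{thm:main}, \ref{thm:iff}(i), and \ref{thm:singular}. Theorem~\ref{thm:iff}(ii) is proved in Section~\ref{s6}.

\section{Sketch of the proof}\label{s2}

\subsection{Reduction to the action metric}
A \emph{process} of duration $t$ is an element $\gamma$ of $H^1([0,t];V)=L^2(I;H^1([0,t];\R^d))$. Its \emph{displacement} is $\gamma(t)-\gamma(0)$. We consider Lagrangians and actions of the form
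\[
L(x,v)=\cL([x,v])\in(-\infty,\infty],\qquad \cA(\gamma):=\int_0^tL(\gamma,\dot\gamma)\,ds .
\]
The action depends only on the law of $\gamma$. We may therefore build processes on any standard probability space, add independent random variables, and glue laws along a common marginal.

\begin{defn}[Action metric]
For $t>0$ and $x,y\in V$,
\[
m(t,x,y):=\inf\bigl\{\cA(\gamma):\ \gamma\text{ has duration }t,\ (\gamma(0),\gamma(t))\sim(x,y)\bigr\}.
\]
\end{defn}

Gluing gives $m(t+s,x,z)\le m(t,x,y)+m(s,y,z)$. The associated value function is
\begin{equation}\label{eq:Ue}
U^\e(x,t):=\inf_{y\in V}\Bigl\{u_0(y)+\e\,m\Bigl(\frac t\e,\frac y\e,\frac x\e\Bigr)\Bigr\}.
\end{equation}
Only the following properties of $L$ will be used.
\begin{enumerate}
\item[(L1)] $\cL$ is convex and $\mathbf d_2$-lower semicontinuous on $\cP_2(\T^d\times\R^d)$.
\item[(L2)] For each $K\ge0$ there is $C_K\ge0$ such that $L(x,v)\ge K\|v\|-C_K$.
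\item[(L3)] There are $\tau,B,B'>0$ such that, for all $x,y\in V$,
\begin{align*}
m(s,x,x)&<B\quad\text{if }0<s\le\tau,\\
m(\tau,x,y)&<B\quad\text{if }y-x\in[-1,1]^d\text{ a.e.},\\
m(\tau,x,y)&\le B'(1+\|y-x\|^2).
\end{align*}
\end{enumerate}
The constant $B'$ will not enter the error estimates.

The truncation used in \cite{Park2} need not preserve (H6). We instead regularize $H$ by a term that is linear in the law.

\begin{lem}\label{lem:reduction}
Assume \emph{(H1)--(H6)}. For $0<\delta\le1$, let $L_\delta$ be the Legendre transform in $p$ of $H_\delta:=H+\frac\delta2\|p\|^2$. Then $L_\delta$ satisfies \emph{(L1)--(L3)}, with $C_K,\tau,B$ independent of $\delta$. Its value function \eqref{eq:Ue} satisfies
\[
0\le u^\e-U_\delta^\e\le C\delta t,
\]
where $C$ depends only on $H$ and an upper bound for $\Lip(u_0)$.
\end{lem}

\begin{proof}
By (H1) and (H3), $H$ is bounded when $p$ is bounded. This gives (L2). By (H4) and (H5), $H\ge c_*\|p\|-C_*$ for some $c_*,C_*>0$. Hence
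\begin{equation}\label{eq:Lbounds}
L_\delta(x,v)\le C_*\quad\text{if }\|v\|\le c_*,\qquad L_\delta(x,v)\le C_*+\frac{\|v\|^2}{2\delta}\quad\text{for all }v .
\end{equation}
Straight segments now give (L3), with $\tau=\sqrt d/c_*$ and $B=\tau C_*+1$.

For bounded $v$, the supremum defining $L_\delta$ can be restricted to bounded $p$. Thus $L_\delta$ is Lipschitz on bounded sets. It inherits (H1) and (H2), so \eqref{eq:rearr} gives $L_\delta(x,v)=\cL_\delta([x,v])$ with $\cL_\delta$ continuous.

To prove convexity, let $\mu=\theta_1\mu_1+\theta_2\mu_2$ be a convex combination. Split $I$ into sets $I_j$ of measure $\theta_j$, and choose $(x,v)$ with conditional law $\mu_j$ on $I_j$. Given $p\in V$, identify each $I_j$, with its normalized measure, with $I$. Let $(x_j,v_j,p_j)$ be the resulting restrictions. By (H6),
\[
\langle p,v\rangle-H_\delta(x,p)\le\sum_j\theta_j\bigl(\langle p_j,v_j\rangle-H_\delta(x_j,p_j)\bigr)\le\sum_j\theta_j\cL_\delta(\mu_j).
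\]
Taking the supremum in $p$ proves (L1).

Next, consider the usual value function
\begin{equation}\label{eq:control}
\widehat u(x,t):=\inf\bigl\{u_0(\e\gamma(0))+\e\cA_\delta(\gamma):\ \gamma\in H^1([0,t/\e];V),\ \e\gamma(t/\e)=x\bigr\}.
\end{equation}
By (L2) and \eqref{eq:Lbounds}, $|\widehat u-u_0|\le Ct$. Dynamic programming then shows that $\widehat u$ is Lipschitz in $t$. Using segments of speed $c_*$, it is also Lipschitz in $x$, with a constant $R$ independent of $\e$ and $\delta$. Since $L_\delta$ is continuous and superlinear, the standard dynamic programming argument shows that $\widehat u$ is the viscosity solution for $H_\delta$; see \cite{Ishii}. Hence $\widehat u$ is a subsolution and $\widehat u+\delta R^2t/2$ is a supersolution of $\mathrm{(CP)_\e}$. By comparison, $0\le u^\e-\widehat u\le\delta R^2t/2$.

It remains to see that $\widehat u=U_\delta^\e$. Clearly $U^\e_\delta\le\widehat u$. Conversely, by \eqref{eq:rearr}, any competitor for $m(t/\e,y/\e,x/\e)$ can be rearranged so that its endpoints are arbitrarily close to $y/\e$ and $x/\e$. Since $u_0$ and $\widehat u$ are continuous, $\widehat u\le U^\e_\delta$.
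\end{proof}

\begin{rem}\label{rem:pair}
For $H_{h,W}$, the Lagrangian is $\E\,\ell(x,v)+F_W([x])$, where $\ell$ is the Legendre transform of $h$. It already has quadratic growth, so we may take $\delta=0$. The identities $u^\e=\widehat u=U^\e$ then hold whether or not (H6) does.
\end{rem}

\subsection{The time-averaged metric}
Assume (L1)--(L3). Extend $\cL$ to positive finite measures by $\cL(t\mu)=t\cL(\mu)$. By convexity,
\begin{equation}\label{eq:sublinear}
\cL(\mu+\nu)\le\cL(\mu)+\cL(\nu).
\end{equation}
The \emph{occupation measure} of a process is $\mu_\gamma:=\int_0^t[\gamma(s),\dot\gamma(s)]\,ds$. It satisfies Jensen's inequality,
\begin{equation}\label{eq:jensen}
\cL(\mu_\gamma)\le\cA(\gamma).
\end{equation}
Indeed, for independent uniform times $s_j$, the averages $\frac1k\sum_{j\le k}[\gamma(s_j),\dot\gamma(s_j)]$ converge almost surely to $\mu_\gamma/t$ in $\mathbf d_2$. Then (L1) and the law of large numbers give \eqref{eq:jensen}.

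\begin{defn}[Time-averaged metric]
For $t>0$ and $w\in V$,
\[
n(t,w):=\inf\bigl\{\cL(\mu_\gamma):\ \gamma\text{ has duration }t,\ \gamma(t)-\gamma(0)\sim w\bigr\}.
\]
\end{defn}

Occupation measures are a classical tool in Aubry--Mather theory \cite{Mane}. The principle that monotonicity favors stationary behavior is familiar from mean field games \cite{Card}.

\subsection{Randomized curve-surgery}
For general data, we must halve the whole displacement $w\in V$. This is an infinite family of constraints, so we cannot expect boundedly many common cutting times to suffice. We let each particle choose its own cutting times, by means of the Hobby--Rice theorem \cite{HR}. It plays the role that Burago's lemma has in \cite{TY,Park2}.

\begin{lem}[Hobby--Rice]\label{lem:HR}
If $f\in L^1([0,t];\R^k)$, then there are $0=s_0\le s_1\le\dots\le s_{k+1}=t$ such that
$\sum_{j=1}^{k+1}(-1)^j\int_{s_{j-1}}^{s_j}f\,ds=0$.
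\end{lem}

Individual cuts change which particles meet at a given time, and so they destroy any direct control of the interaction. Two random choices restore it. First, each particle tosses a coin to select one of its two halves. This halves the occupation measure exactly, and gives almost-superadditivity for $n$. Second, each particle closes its path into a loop on the torus and starts at a uniformly random time on that loop. The population is then stationary, so \eqref{eq:jensen} becomes an equality and estimates for $n$ pass to $m$.

\section{Almost-subadditivity and almost-superadditivity}\label{s3}

In Sections~\ref{s3} and \ref{s4} we assume (L1)--(L3). As in \cite{TY,Park2}, we join pieces by short connectors. Let $a,b$ be square-integrable random vectors with $b\in[-1,1]^d$. By (L3) and gluing, an extension of the probability space carries a process $\sigma$ of duration $\tau$ with
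\[
\sigma(0)=a,\qquad\sigma(\tau)=a+b,\qquad\cL(\mu_\sigma)\le\cA(\sigma)<B .
\]
We call $\sigma$ a \emph{connector with increment $b$}. Note also that translating a piece of a process by a random integer vector does not change its occupation measure.

\subsection{Comparison of the two metrics}

\begin{lem}\label{lem:shift}
For all $t>0$ and $x,y\in V$,
\[
n(t,y-x)\le m(t,x,y),\qquad m(t+3\tau,x,y)\le n(t,y-x)+3B .
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:jensen}. For the second, put $w=y-x$ and take a competitor $\gamma$ for $n(t,w)$. After gluing, its displacement equals $w$ almost surely. Let $z$ be the coordinatewise integer part of $w$, and append a connector with increment $z-w$. The resulting process $\eta$ has duration $T=t+\tau$ and displacement $z$. By \eqref{eq:sublinear}, $\cL(\mu_\eta)\le\cL(\mu_\gamma)+B$.

Extend $\eta$ by $\eta(s+T)=\eta(s)+z$. Then $(\eta\bmod\Z^d,\dot\eta)$ is $T$-periodic. Let $\Theta$ be uniform on $[0,T]$ and independent of $(\eta,x,y)$. Define
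\[
\widetilde\eta(s):=\eta(s+\Theta)+z',\qquad0\le s\le T,
\]
where the random integer vector $z'$ is chosen so that $\widetilde\eta(0)-x\in[0,1)^d$. By periodicity, $[\widetilde\eta(s),\dot{\widetilde\eta}(s)]=\mu_\eta/T$ for almost every $s$. Therefore
\[
\cA(\widetilde\eta)=\cL(\mu_\eta)\le\cL(\mu_\gamma)+B .
\]
The displacement of $\widetilde\eta$ is still $z$, so
\[
y-\widetilde\eta(T)=(w-z)-(\widetilde\eta(0)-x)\in[-1,1]^d .
\]
Adding one connector at each end gives a process from $x$ to $y$, of duration $t+3\tau$ and action at most $\cL(\mu_\gamma)+3B$.
\end{proof}

\subsection{Almost-subadditivity}

\begin{prop}\label{prop:sub}
For all $t,t'>0$ and $w,w'\in V$,
\[
n(t+t'+2\tau,w+w')\le n(t,w)+n(t',w')+2B .
\]
\end{prop}

\begin{proof}
Take competitors $\gamma,\gamma'$, glued so that their displacements equal $w,w'$. Translate $\gamma'$ by a random integer vector so that $b:=\gamma'(0)-\gamma(t)\in[0,1)^d$. Follow $\gamma$, a connector with increment $b$, then $\gamma'$, and a connector with increment $-b$. The total displacement is $w+w'$, and \eqref{eq:sublinear} gives the estimate.
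\end{proof}

\subsection{Almost-superadditivity}

\begin{prop}\label{prop:super}
For all $t>0$ and $w\in V$,
\[
n\Bigl(\frac t2+2d\tau,\frac w2\Bigr)\le\frac12\,n(t,w)+2dB .
\]
\end{prop}

\begin{proof}
Let $\gamma$ be a competitor for $n(t,w)$. For each sample path, apply Lemma~\ref{lem:HR} to $f=(\dot\gamma,1)$. After adding degenerate intervals, we obtain times
\[
0=s_0\le s_1\le\dots\le s_{2d+2}=t
\]
such that the $d+1$ odd-numbered intervals have total length $t/2$ and carry total displacement $(\gamma(t)-\gamma(0))/2$. The even-numbered intervals have the same properties. The admissible pairs of a path and a vector of times form a closed set with nonempty compact sections. Hence the times can be chosen as Borel functions of the path.

Toss a fair coin, independent of $\gamma$, to keep either the odd or the even intervals. Let $\eta_1,\dots,\eta_{d+1}$ be the retained pieces. Given the path, almost every time is retained with probability $1/2$. So the retained pieces together have occupation measure exactly $\frac12\mu_\gamma$.

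Translate the pieces successively by integer vectors, so that the gap $b_j$ from the end of $\eta_j$ to the start of $\eta_{j+1}$ lies in $[0,1)^d$. Fill these gaps with $d$ connectors. Then append $d$ more connectors, with increments $-b_1,\dots,-b_d$.

Every sample path of the resulting process $\eta$ has duration $t/2+2d\tau$ and displacement $(\gamma(t)-\gamma(0))/2$. The connectors $\sigma_1,\dots,\sigma_{2d}$ may start at random times, but the occupation measure does not record this:
\[
\mu_\eta=\frac12\mu_\gamma+\sum_{j=1}^{2d}\mu_{\sigma_j}.
\]
By \eqref{eq:sublinear}, $\cL(\mu_\eta)\le\frac12\cL(\mu_\gamma)+2dB$.
\end{proof}

\section{The homogenized metric and the effective Lagrangian}\label{s4}

We now obtain an analogue of Burago's bounded-distance theorem. Its constants are uniform over all endpoints in $V$.

\begin{prop}\label{prop:metric}
There is a continuous convex function $\overline L:V\to\R$, depending only on the law of its argument, such that
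\begin{equation}\label{eq:Lbar}
\overline L(0)\le B/\tau,\qquad \overline L(v)\ge K\|v\|-C_K\quad\text{for all }K\ge0 .
\end{equation}
The homogenized metric $\overline m(t,w):=t\overline L(w/t)$ satisfies, for $t>0$ and $w\in V$,
\begin{equation}\label{eq:nbar}
\overline m(t+2\tau,w)\le n(t,w)+2B,\qquad n(t+4d\tau,w)\le\overline m(t,w)+4dB .
\end{equation}
Consequently, with $k_d:=4d+3$ and for all $x,y\in V$,
\begin{equation}\label{eq:mbar}
\begin{aligned}
\overline m(t+2\tau,y-x)&\le m(t,x,y)+2B,\\
m(t+k_d\tau,x,y)&\le\overline m(t,y-x)+k_dB .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By (L2) and the Cauchy--Schwarz inequality, $n(t,w)\ge K\|w\|-C_Kt$. By (L3),
\begin{equation}\label{eq:finite}
n(t,w)\le m(t,0,w)\le B'(1+\|w\|^2)+Bt/\tau\qquad\text{for }t\ge\tau .
\end{equation}
For $t>2\tau$, set $S(t,w):=n(t-2\tau,w)+2B$. Proposition~\ref{prop:sub} says that $S$ is subadditive in $(t,w)$. Define
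\[
\overline L(v):=\inf_{s>2\tau}\frac{S(s,sv)}s .
\]
The first inequality in \eqref{eq:nbar} holds by definition.

Fix $s>2\tau$ and $T\ge0$. Write a large $t$ as $js+r$, with $j$ an integer and $3\tau\le r<3\tau+s$. Then
\[
S(t+T,tv)\le jS(s,sv)+S(r+T,rv),
\]
and the last term is bounded in $t$ by \eqref{eq:finite}. Since $s$ is arbitrary,
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\frac{S(t+T,tv)}t\le\overline L(v).
\end{equation}
In particular, $\overline L(v)=\lim_{t\to\infty}S(t,tv)/t$. This gives the lower bound in \eqref{eq:Lbar}. It also gives convexity, upon dividing
\[
S\bigl(t,\theta tv+(1-\theta)tv'\bigr)\le S(\theta t,\theta tv)+S\bigl((1-\theta)t,(1-\theta)tv'\bigr)
\]
by $t$ and letting $t\to\infty$. The choice $s=3\tau$ shows that $\overline L(0)\le B/\tau$ and that $\overline L$ is bounded on bounded sets. Hence $\overline L$ is continuous.

Now set $S^-(t,w):=n(t+4d\tau,w)-4dB$. Proposition~\ref{prop:super}, applied with duration $2t+4d\tau$ and displacement $2w$, gives $S^-(t,w)\le\frac12S^-(2t,2w)$. Iterating and using \eqref{eq:limsup} with $T=(4d+2)\tau$, we find
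\[
S^-(t,w)\le\limsup_{j\to\infty}2^{-j}S^-(2^jt,2^jw)\le t\overline L(w/t).
\]
This completes the proof of \eqref{eq:nbar}. Lemma~\ref{lem:shift} then gives \eqref{eq:mbar}.
\end{proof}

\section{The optimal convergence rate}\label{s5}

\begin{prop}\label{prop:rate}
Assume \emph{(L1)--(L3)}, and let $u_0$ be $K$-Lipschitz. Define
\[
U(x,t):=\inf_{y\in V}\bigl\{u_0(y)+\overline m(t,x-y)\bigr\}.
\]
Then $|U^\e-U|\le k_d(B+\tau C_K)\,\e$ on $V\times(0,\infty)$.
\end{prop}

\begin{proof}
By \eqref{eq:Lbar}, $-C_Ks\le U(x,s)-u_0(x)\le Bs/\tau$. Since $\overline L$ is convex, the Hopf--Lax formula defines an order-preserving semigroup that commutes with constants. Hence
\[
U(x,t+s)\ge U(x,t)-C_Ks .
\]
The first inequality in \eqref{eq:mbar}, rescaled by $\e$, gives
\[
U^\e(x,t)\ge U(x,t+2\tau\e)-2B\e\ge U(x,t)-2(B+\tau C_K)\e .
\]
If $t>k_d\tau\e$, the second gives
\[
U^\e(x,t)\le U(x,t-k_d\tau\e)+k_dB\e\le U(x,t)+k_d(B+\tau C_K)\e .
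\]
If $t\le k_d\tau\e$, take $y=x$ in \eqref{eq:Ue} and use the first part of (L3) $k_d$ times. Then
\[
U^\e(x,t)\le u_0(x)+k_dB\e\le U(x,t)+C_Kt+k_dB\e,
\]
which gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\overline L_\delta$ and $U_\delta$ correspond to the Lagrangian $L_\delta$ of Lemma~\ref{lem:reduction}, and set $\overline H_\delta:=\overline L_\delta^{\,*}$. If $\Lip(u_0)\le K$, that lemma and Proposition~\ref{prop:rate} give
\begin{equation}\label{eq:delta}
|u^\e(x,t)-U_\delta(x,t)|\le C(\e+\delta t),\qquad C=C(H,K).
\end{equation}
For $u_0=\langle p,\cdot\rangle$ we have $U_\delta(0,1)=-\overline H_\delta(p)$. Using \eqref{eq:delta} twice and letting $\e\to0$, we obtain
\[
|\overline H_\delta(p)-\overline H_{\delta'}(p)|\le C(\delta+\delta')\qquad\text{for }\|p\|\le K .
\]
Thus $\overline H_\delta$ converges, uniformly on bounded sets, to a convex rearrangement-invariant function $\overline H$.

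By \eqref{eq:Lbounds} and straight segments, $\overline L_\delta(v)\le C_*$ when $\|v\|<c_*$. Hence $\overline H(p)\ge c_*\|p\|-C_*$. By \eqref{eq:Lbar}, $\overline H(p)\le C_K$ when $\|p\|\le K$. So $\overline H$ is coercive and Lipschitz on bounded sets.

The Hopf--Lax function $U_\delta$ is $K$-Lipschitz in $x$ and is the viscosity solution for $\overline H_\delta$. By comparison, $|U_\delta-u|\le C\delta t$. Letting $\delta\to0$ in \eqref{eq:delta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}(i)]
Only \eqref{eq:formula} remains to be proved. By Remark~\ref{rem:pair}, we work with $\delta=0$, and $\overline H=\overline L^{\,*}$. The functions $\overline h_\sigma$ are convex, obey uniform quadratic bounds, and satisfy
\[
\|\overline h_\sigma-\overline h_{\sigma'}\|_\infty\le\|W_\sigma-W_{\sigma'}\|_\infty .
\]
Hence the minimum in \eqref{eq:formula} is attained, and both sides are continuous in $p\in V$. We may therefore assume that $p$ takes finitely many values.

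Every joint law of $(p,\gamma)$ with the given first marginal can then be realized on $I$ without changing $p$. By \eqref{eq:nbar}, as $t\to\infty$,
\[
t\overline H(p)+O(1)=\sup_w\{\langle p,w\rangle-n(t,w)\}
=\sup_\gamma\bigl\{\E\,p\cdot(\gamma(t)-\gamma(0))-\cL(\mu_\gamma)\bigr\}.
\]
Condition \eqref{eq:LL} gives $F_W(\rho)=\max_\sigma\{\int W_\sigma\,d\rho-F_W(\sigma)\}$. So the right-hand side equals
\[
\sup_\gamma\min_\sigma\left\{\E\int_0^t\bigl(p\cdot\dot\gamma-\ell(\gamma,\dot\gamma)-W_\sigma(\gamma)\bigr)ds+tF_W(\sigma)\right\}.
\]
The expression in braces is affine in the law of $(p,\gamma)$. It is convex and continuous in $\sigma$, which ranges over a compact convex set. By the minimax theorem \cite{Fan}, we may exchange the supremum and the minimum.

For fixed $\sigma$, the problem separates over the values $q$ of $p$. By comparison with a corrector for $h-W_\sigma$ at $q$, the supremum of the integral over deterministic curves is $t\overline h_\sigma(q)+O(1)$. The error is uniform in $\sigma$, since these correctors are uniformly Lipschitz. Dividing by $t$ and letting $t\to\infty$ proves \eqref{eq:formula}.
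\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
The Lagrangian $L(x,v)=\E\,\ell(x,v)+F([x])$ satisfies (L1) and (L2). To check (L3), fix $1/2<a<1/\alpha$. Let $\xi$ be a standard Gaussian vector independent of $(x,y)$. For $0<s\le1$, set
\[
\gamma(r):=x+\frac rs(y-x)+\min\{r,s-r\}^a\,\xi,\qquad0\le r\le s .
\]
By \eqref{eq:sing},
\[
\cA(\gamma)\le C\left(1+\frac{\|y-x\|^2}s+\int_0^1\bigl(r^{2a-2}+r^{-a\alpha}\bigr)dr\right),
\]
and the integral is finite. Thus (L3) holds with $\tau=1$. Apply Proposition~\ref{prop:rate} to $u_0(y)=\Phi(\law y)$, and take the infimum over all $x$ with law $\rho$.
\end{proof}

\section{Optimality of the monotonicity assumption}\label{s6}

We now prove Theorem~\ref{thm:iff}(ii). The idea is that a non-monotone potential can force all particles to share one value of an internal variable $y$. We choose the data so that, over time, this common value must explore a Cantor set of dimension two. No curve of finite length can do so, and the excess action is therefore unbounded.

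\subsection{A non-monotone potential penalizes variance}

\begin{lem}\label{lem:sync}
Suppose that \eqref{eq:LL} fails. Then there are $N\ge1$, $c_0>0$, vectors $z_j,\xi_j\in\R^d$, and functions $\varphi_j\in C^1([-1,1])$, $1\le j\le N$, with the following property. If $J$ is uniform on $\{1,\dots,N\}$ and $A$ is any random variable in $[-1,1]$, possibly dependent on $J$, then
\begin{equation}\label{eq:sync}
F_W([z_J+A\xi_J])+\E\,\varphi_J(A)\ge c_0\Var A .
\end{equation}
The left-hand side vanishes when $A$ is constant.
\end{lem}

\begin{proof}
Write $W_{xy}=D_xD_yW$. If $\sum_jc_j=0$, then
\[
\sum_{j,k}c_jc_kW(x_j,x_k)=\int_0^1\!\!\int_0^1\sum_{j,k}(c_jx_j)\cdot W_{xy}(sx_j,rx_k)(c_kx_k)\,ds\,dr .
\]
By density of atomic measures, the left-hand side is negative for some choice of $c_j,x_j$. Passing to Riemann sums, we find points $z_j$ such that the symmetric block matrix $(W_{xy}(z_j,z_k))_{j,k}$ has least eigenvalue $-\lambda<0$.

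Choose a corresponding eigenvector $(\xi_j)$ with the fewest nonzero blocks. Discard the indices with $\xi_j=0$, and let $N$ indices remain. Put $\Gamma_{jk}:=\xi_j\cdot W_{xy}(z_j,z_k)\xi_k$, so that $\sum_k\Gamma_{jk}=-\lambda|\xi_j|^2$. The quadratic form
\[
Q(a):=\sum_{j,k}\Gamma_{jk}a_ja_k+\lambda\sum_j|\xi_j|^2a_j^2
\]
is nonnegative. If $Q(a)=0$, then $(a_j\xi_j)$, extended by zero, lies in the eigenspace of $-\lambda$. So does $((a_j-a_1)\xi_j)$, which has fewer nonzero blocks and must vanish. Thus the kernel of $Q$ consists of the constant vectors.

Let $A_j$ have the law of $A$ given $J=j$, and let $(A_k')$ be an independent copy of $(A_j)$. Then, for some $c>0$ independent of $A$,
\begin{equation}\label{eq:var}
-\sum_{j,k}\Gamma_{jk}\E(A_j-A_k')^2=2\lambda\sum_j|\xi_j|^2\Var A_j+2Q\bigl((\E A_j)_j\bigr)\ge c\Var A .
\end{equation}
Set $W_{jk}(a,a'):=W(z_j+a\xi_j,z_k+a'\xi_k)$ and
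\[
\varphi_j(a):=-\frac1N\sum_k\left(\frac12W_{jk}(0,0)+\int_0^a\partial_1W_{jk}(s,s)\,ds\right).
\]
By the symmetry of $W$, the left-hand side of \eqref{eq:sync} is $\frac1{2N^2}\sum_{j,k}\E R_{jk}(A_j,A_k')$, where
\begin{align*}
R_{jk}(a,a')&:=W_{jk}(a,a')-W_{jk}(0,0)-\int_0^a\partial_1W_{jk}(s,s)\,ds-\int_0^{a'}\partial_2W_{jk}(s,s)\,ds\\
&=-\int_{a'}^a\int_{a'}^s\partial_1\partial_2W_{jk}(s,r)\,dr\,ds .
\end{align*}
This vanishes for $a=a'$. For $|a|,|a'|\le a_0$, it equals $-\frac12(\Gamma_{jk}+o(1))(a-a')^2$ as $a_0\to0$. Since $\sum_{j,k}\E(A_j-A_k')^2=2N^2\Var A$, inequality \eqref{eq:var} proves \eqref{eq:sync} whenever $|A|\le a_0$ and $a_0$ is small. Finally, replace $\xi_j$ by $a_0\xi_j$ and $\varphi_j$ by $\varphi_j(a_0\,\cdot)$.
\end{proof}

\subsection{The example}
We need three auxiliary functions. The first is defined on
\[
\mathcal C:=\Bigl\{\sum_{l\ge1}4^{-l}b_l:\ b_l\in\{0,1\}^4\Bigr\}\subset[0,1/3]^4 .
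\]
Reading $b_l$ as the $l$-th digit in base $16$ gives a surjection $\psi:\mathcal C\to[0,1]$, as in Whitney's construction \cite{Whitney}. If $y,y'$ first differ at the digit $l$, then $|y-y'|\ge\frac23 4^{-l}$ and $|\psi(y)-\psi(y')|\le16^{1-l}$. Hence
\begin{equation}\label{eq:whitney}
|\psi(y)-\psi(y')|\le36|y-y'|^2 .
\end{equation}

Second, let $\beta(\theta,y):=\frac12\sum_{k=1}^4y_k\cos(2\pi k\theta)$ for $\theta\in\T$ and $y\in\mathcal C$. Then $|\beta|\le1$. Since the coordinates of $y$ and $y'$ are nonnegative, Parseval's identity gives
\begin{equation}\label{eq:signal}
\int_0^1|\beta(\theta+s,y)-\beta(\theta'+s,y')|^2\,ds\ge\frac18|y-y'|^2\qquad\text{for all }\theta,\theta' .
\end{equation}

Third, let $\kappa(p):=\sum_{k\ge1}k^{-4}\cos(2\pi kp)$, which belongs to $C^2(\T)$. For $0<\eta\le1$ with $\eta\|\kappa''\|_\infty\le1/2$, put
\[
g(a,v):=\sup_{p\in\R}\Bigl\{pv-\frac{p^2}2-\eta\,\kappa(p-a)\Bigr\},\qquad a,v\in\R .
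\]

A particle has coordinates
\[
X=(\omega,\zeta,q)\in\R^{d+6}\times\R^2\times\R,\qquad\omega=(x,\sigma,\theta,y)\in\R^d\times\R\times\R\times\R^4 .
\]
Consider the compact set
\[
\Sigma:=\bigl\{(z_j+\beta(\theta,y)\xi_j,\ j/N,\ \theta,\ y):\ 1\le j\le N,\ \theta\in\T,\ y\in\mathcal C\bigr\}\subset\T^{d+6}.
\]
Fix distinct unit vectors $e_1,\dots,e_N\in\R^2$. The quantities $\varphi_j(\beta(\theta,y))$, $e_j$, and $\psi(y)$ are Lipschitz functions on $\Sigma$. Extend them to Lipschitz functions $\varphi(\omega)$, $e(\omega)$, and $\Psi(\omega)$ on $\T^{d+6}$. With $K,M>0$ to be chosen, define
\begin{align*}
\Delta(X,\dot X)&:=\dist(\omega,\Sigma)+|\dot\theta-1|+|\dot y|+|\dot\zeta-e(\omega)|,\\
\ell(X,\dot X)&:=g(\Psi(\omega),\dot q)+\varphi(\omega)+K\Delta(X,\dot X)+(|\dot X|-M)_+^2 .
\end{align*}
The function $\ell$ is periodic and uniformly Lipschitz in $X$. It is convex in $\dot X$, with two-sided quadratic growth. Its Legendre transform $h$ is therefore a one-particle Hamiltonian on $\T^{d+9}$.

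Let $\nu$ be the law of $(e_J,w)$, where $J$ and $w$ are independent and uniform on $\{1,\dots,N\}$ and $[0,1]$. Set
\[
u_0(X):=K\,\mathbf d_1\bigl(\law(-\zeta,-q),\nu\bigr).
\]
This function is Lipschitz and rearrangement invariant. Write $t=1/\e$ and $\av f:=\frac1t\int_0^tf\,ds$. By Remark~\ref{rem:pair} and \eqref{eq:control}, $u^\e(0,1)$ is the infimum of
\[
\mathcal J(X):=u_0(X(0)/t)+\av\bigl(\E\,\ell(X,\dot X)+F_W([x])\bigr)
\]
over processes $X$ of duration $t$ with $X(t)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:iff}(ii)]
Let $t\ge1$ and fix such a process. The constants $C$ below do not depend on $X,t,\eta,K,M$. We have $-(\zeta(0),q(0))/t=\av(\dot\zeta,\dot q)$. Couple this random vector optimally with $(e_J,w)$, of law $\nu$, and set
\[
\cD:=\E\bigl|\av(\dot\zeta,\dot q)-(e_J,w)\bigr|+\E\av\Delta .
\]
Then
\begin{equation}\label{eq:J}
\mathcal J(X)\ge K\cD+\av\bigl(F_W([x])+\E\,\varphi(\omega)\bigr)+\E\av g(\Psi(\omega),\dot q).
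\end{equation}
Choose measurably a point of $\Sigma$ nearest to $\omega(s)$, with parameters $\hat\jmath(s),\hat\theta(s),\hat y(s)$. Put
\[
A(s):=\beta(\hat\theta(s),\hat y(s)),\qquad\mathcal V:=\av\Var A .
\]

\smallskip
\noindent\textbf{Step 1.} We estimate the interaction term. The definition of $\cD$ gives $\E|\av e_{\hat\jmath}-e_J|\le C\cD$. Taking the scalar product with $e_J$, and using $e_j\cdot e_k<1$ for $j\ne k$, we get $\av\mathbb P(\hat\jmath\ne J)\le C\cD$.

In the middle term of \eqref{eq:J}, replace $\omega$ by its nearest point and then $\hat\jmath$ by $J$. Since $F_W$ is $\mathbf d_1$-Lipschitz, the term changes by at most $C\cD$. Lemma~\ref{lem:sync}, applied at each time, yields
\begin{equation}\label{eq:step1}
\av\bigl(F_W([x])+\E\,\varphi(\omega)\bigr)\ge c_0\mathcal V-C\cD .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We show that $\mathcal V$ controls the spread of $\hat y$. A star will denote an independent copy of all the variables. Let $S\subset[0,t]$ be a unit interval. For almost all $r,s\in S$,
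\[
\dist_\T\bigl(\hat\theta(s),\hat\theta(r)+s-r\bigr)+|\hat y(s)-\hat y(r)|\le2\Delta(s)+2\Delta(r)+\int_S\Delta .
\]
Up to a constant factor, the same quantity bounds $|A(s)-\beta(\hat\theta(r)+s-r,\hat y(r))|$. Use this for both copies and integrate in $s$ and $r$. Since $|\beta|\le1$, \eqref{eq:signal} gives
\[
\int_S|\hat y-\hat y^*|^2\le8\int_S|A-A^*|^2+C\int_S(\Delta+\Delta^*).
\]
Covering $[0,t]$ by unit intervals with overlap at most two, we conclude that
\begin{equation}\label{eq:step2}
\E\av|\hat y-\hat y^*|^2\le C(\mathcal V+\cD).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We estimate the last term of \eqref{eq:J}. Let $\varrho:=\av\delta_{\psi(\hat y)}$, a random probability measure on $\T$, and let $G:=\kappa*\varrho$. Write $G_*$ for the corresponding function of the independent copy. By \eqref{eq:whitney} and \eqref{eq:step2},
\[
\E\|G-G_*\|_\infty\le C(\mathcal V+\cD).
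\]
For every sample path and every $p\in\R$, the definition of $g$ gives
\[
\av g(\Psi(\omega),\dot q)\ge p\av\dot q-\frac{p^2}2-\eta G(p)-C\av\Delta .
\]
Choose $p=w-\eta G_*'(w)$, so that $|p|\le C$. Since $\eta\|G_*''\|_\infty\le1/2$, Taylor's formula gives
\[
pw-\frac{p^2}2-\eta G_*(p)\ge\frac{w^2}2-\eta G_*(w)+\frac{\eta^2}4G_*'(w)^2 .
\]
The variable $w$ is uniform and independent of $G_*$, and $G_*$ has mean zero on $\T$. Taking expectations, and using \eqref{eq:J} and \eqref{eq:step1}, we obtain
\[
\mathcal J(X)\ge\frac16+(K-C)\cD+(c_0-C\eta)\mathcal V+\frac{\eta^2}4\E\|G'\|_{L^2(\T)}^2 .
\]
We now fix $K=C+1$ and an admissible $\eta\le c_0/C$. Then
\begin{equation}\label{eq:step3}
\mathcal J(X)-\frac16\ge\cD+\frac{\eta^2}4\E\|G'\|_{L^2(\T)}^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 4.} We prove the lower bound. By \eqref{eq:step3}, we may assume that $\cD\le t^{-12/13}$. Then, with probability at least $1/2$, we have $\av\Delta\le2t^{-12/13}$. Fix a sample path in this event.

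The curve $y(\cdot)$ has length at most $2t^{1/13}$. Put $r=c_1t^{-1/13}$, with $0<c_1\le1$ small, and cover the curve by at most $1+2t^{1/13}/r$ balls of radius $r$. For large $t$, the proportion of times with $\Delta>r$ is at most $2t^{-12/13}/r\le1/4$. At the other times, $\hat y$ lies in one of the doubled balls.

By \eqref{eq:whitney}, there is thus a set $E\subset\T$ with $\varrho(E)\ge3/4$ which is a union of at most $1+2t^{1/13}/r$ intervals of length $Cr^2$. Its $r^2$-neighborhood has measure at most $Cc_1$. Choose $c_1$ so that this is at most $1/4$.

By mollification, there is a smooth $f:\T\to[0,1]$, equal to $1$ on $E$ and vanishing outside this neighborhood, with $|f'''|\le Cr^{-6}$. For $k\ne0$ we have $|\widehat{G'}(k)|=\pi|k|^{-3}|\widehat\varrho(k)|$. Therefore
\[
\frac12\le\int f\,d\varrho-\int_\T f\le\sum_{k\ne0}|\widehat f(k)||\widehat\varrho(k)|\le C\|f'''\|_{L^2}\|G'\|_{L^2}\le Cr^{-6}\|G'\|_{L^2}.
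\]
Hence $\E\|G'\|_{L^2}^2\ge c\,r^{12}$. By \eqref{eq:step3}, in all cases $\mathcal J(X)-\frac16\ge c\,t^{-12/13}$ for large $t$, with $c>0$ independent of $X$.

\smallskip
\noindent\textbf{Step 5.} We identify the limit. Fix an integer $R$, and divide $[0,t]$ into $R$ equal stages. Choose $y^k\in\mathcal C$ with $\psi(y^k)=k/R$. During stage $k$, let
\begin{gather*}
\omega(s)=\bigl(z_J+\beta(s,y^k)\xi_J,\ J/N,\ s,\ y^k\bigr),\\
\dot\zeta=e_J,\qquad\dot q=w+\eta\kappa'(w-k/R).
\end{gather*}
These velocities are bounded independently of $R$ and $t$, and we take $M$ to be such a bound. Along this motion $\Delta=0$, and $F_W([x])+\E\,\varphi(\omega)=0$ by Lemma~\ref{lem:sync}. The supremum defining $g$ is attained at $p=w$, so
\[
g(k/R,\dot q)=\frac{w^2}2+\eta w\,\kappa'(w-k/R)-\eta\,\kappa(w-k/R).
\]

On the last unit of time of each stage, modify $\omega$ by linear interpolation, so that it is continuous and ends at a nearby integer point. Then subtract $X(t)$ from the whole process. The subtraction does not change the action, because $\ell$ is periodic in $\omega$ and does not depend on $(\zeta,q)$. The interpolations change $\mathcal J$ by $O(R/t)$.

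As $R\to\infty$, the averages over $k$ of $\kappa(w-k/R)$ and $\kappa'(w-k/R)$ tend to zero uniformly in $w$. In particular $u_0(X(0)/t)\to0$. Letting first $t\to\infty$ and then $R\to\infty$, we get
\[
\limsup_{\e\to0}u^\e(0,1)\le\E\,\frac{w^2}2=\frac16 .
\]
Together with Step 4, this proves the theorem.
\end{proof}

\end{document}
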